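\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Homo}{H}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Mel}{\mathbf{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
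\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Localization of period relations of hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identities among hypergeometric integrals which hold for all values of the exponents. Expanding such an identity gives infinitely many relations among periods. We prove two results. First, all these relations follow from the rules of Kontsevich and Zagier together with the period relations of a single motive, formed by the vanishing cycles of the phase function. Second, the rules alone suffice when the phase function has non-degenerate critical points and is smooth at infinity. In particular the period conjecture, as a statement on functions of the exponents, holds unconditionally for the hypergeometric integrals of all smooth very affine varieties over $\overline{\Q}$.
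\end{abstract}

\section{Introduction}
Hypergeometric integrals are often used through their expansions in the exponents. The $\ve$-expansion of a Feynman integral and the low energy expansion of a string amplitude are two examples. The coefficients of these expansions are periods, so one identity among the integrals produces infinitely many identities among periods. The period conjecture of Grothendieck and Kontsevich--Zagier (\cite{KZ}, \cite{HMS}) predicts that each of them can be derived by additivity, change of variables and Stokes' formula. The usual proofs of hypergeometric identities give no such derivation, since they rely on recurrence relations, growth estimates or rearrangement of series. In this paper, we prove the prediction under the assumptions of the stationary phase formula.

We consider integrals
\begin{equation}\label{eqn:I}
I(s)=\int_\gamma f_1^{s_1}\cdots f_m^{s_m}\,\omega .
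\end{equation}
Here $f_1,\dots,f_m$ are invertible functions on a smooth affine variety $X$ over $k:=\overline{\Q}$, $\omega$ is an algebraic form of top degree and $\gamma$ is a twisted cycle, possibly with boundary on a divisor. Let $\PP$ be the algebra of {\it formal periods}, in which only the rules above are imposed. Let $\LL\in\PP$ be the formal version of $2\pi\ii$. The Taylor series of (\ref{eqn:I}) has a natural lift $I^\mm\in\PP[[s]]$, the {\it motivic expansion}. The question is whether a relation among functions $I$ also holds among the series $I^\mm$.

Matsubara-Heo \cite{MH} showed that the leading term of the cohomology intersection number is a sum of contributions of the critical points of the phase function $\sum_i\alpha_i\log f_i$. Intersection numbers govern the quadratic relations among the integrals (\ref{eqn:I}) (\cite{CM}). Our first result shows that the obstruction to lifting an arbitrary relation is local in a similar sense. It needs no assumption on the critical locus or on the behavior at infinity.

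\begin{thm}[Theorem \ref{thm:1}, localization theorem]
Suppose that a linear relation among integrals (\ref{eqn:I}) with $m=1$ holds for all $s$. Let $V$ be the sum of $\Q(1)$ and of the motives of vanishing cycles of the functions $f$ involved, and suppose that the coefficients of the relation are periods of $V$. Then the motivic expansions satisfy the relation modulo the ideal generated by the period relations of $V$.
\end{thm}

\noindent
This ideal is finitely generated and does not depend on the order of the expansion.

We say that (\ref{eqn:I}) is of {\it Morse type} if, for generic $\alpha$, the phase function has non-degenerate critical points and a non-zero residue along every divisor at infinity. The precise definition, which allows boundaries and untwisted poles, is given in \S\ref{sec:2.2}. Every smooth closed subvariety of a torus, with the coordinate functions as $f_i$, is of Morse type. For such integrals $V$ is a sum of Tate motives, and Lindemann's theorem shows that it has no period relations.

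\begin{thm}[Theorem \ref{thm:2}, period theorem]
Let $I_1,\dots,I_r$ be integrals of Morse type and let $F$ be a polynomial with algebraic coefficients. Then
\[
F(s,2\pi\ii,I_1,\dots,I_r)=0\quad\Longleftrightarrow\quad F(s,\LL,I_1^\mm,\dots,I_r^\mm)=0 .
\]
\end{thm}

\noindent
The integrals may live on unrelated varieties of any dimensions, and their Taylor coefficients need not be polylogarithmic. One consequence concerns the Galois coaction. It is defined on formal periods, and it is not known to be well defined on their numerical values.

\begin{cor}[Corollary \ref{cor:coaction}]
The coefficientwise Galois coaction is well defined on the algebra of functions generated by the integrals of Morse type.
\end{cor}

Let us compare these statements with earlier work. For numbers, the period conjecture is known for linear relations among periods of $1$-motives (\cite{HW}) and for very few cases of polynomial relations. For periods depending on {\it algebraic} parameters, it is known relative to the constants by work of Nori and Ayoub (\cite{Ayoub}, see also \cite{BT}, \cite{Jac}). These theorems leave the relations among the constants open. Abreu, Britto, Duhr, Gardi and Matthew \cite{ABDGM} conjectured a formula for the coaction on (\ref{eqn:I}) in terms of intersection numbers. Brown and Dupont \cite{BD} constructed motivic expansions and proved such a formula for Lauricella functions. A general theory of motivic expansions and their coaction has been announced by Brown, Dupont, Fres\'an and Tapu\v{s}kovi\'c \cite{BDFT}. Thus the lift $I^\mm$ is not new. To our knowledge, its faithfulness and the reduction to vanishing cycles are. We stress that our relations must hold identically in $s$. Nothing is claimed about an accidental relation among individual Taylor coefficients.

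The proof has two steps. An identity valid for all $s$ is stable under $s\mapsto s+1$, so it comes from a perverse subsheaf on $\Gm$. This is the Mellin dictionary of Loeser and Sabbah \cite{LS}. The motivic Galois group moves this subsheaf, but modulo local systems a subsheaf is determined by its vanishing cycles. The action of the motivic Galois group on sheaves is studied in \cite{JT}, following Ayoub, and we construct the little that we need by an argument of Deligne \cite[4.2]{Del}. Working modulo local systems is standard (\cite{Katz}), and vanishing cycles play a parallel role for exponential motives (\cite{FJ}).

The paper is organized as follows. In \S\ref{sec:2} we state the results precisely and give examples. Theorems \ref{thm:1} and \ref{thm:2} are proved in \S\ref{sec:3} and \S\ref{sec:4}. The appendix contains the formal properties of the motivic expansion.

\section{Results}\label{sec:2}
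\subsection{Localization theorem}\label{sec:2.1}
All varieties are defined over $k=\overline{\Q}\subset\C$. The $k$-algebra $\PP$ is generated by symbols $[X,Y,\gamma,\omega]$, where $Y\subset X$ is a closed subvariety, $\gamma\in\Homo_d(X,Y;\Q)$ and $\omega\in\Homo^d_{\rm dR}(X,Y)$. The relations are bilinearity, functoriality for morphisms of pairs and compatibility with boundary maps. The product is the product of pairs, and the symbol $\LL$ of $\oint dt/t$ is inverted (\cite[\S4.1]{KZ}, \cite[\S13.1]{HMS}). Integration defines a homomorphism $\per:\PP\to\C$.

A {\it motive} means a Nori motive over $k$. Let $G$ be the motivic Galois group for the Betti realization. For a motive $V$, we identify its complexified Betti and de Rham realizations and write $V_\C$ for both. By Nori's theorem (\cite[Theorem 13.1.4]{HMS}), $\Spec\PP$ is the torsor of tensor isomorphisms between the two realizations. Hence there is an isomorphism
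\begin{equation}\label{eqn:Nori}
\PP\otimes_k\C\simeq\mathcal{O}(G_\C),\qquad [X,Y,\gamma,\omega]\mapsto\big(g\mapsto\gamma(g\omega)\big).
\end{equation}
We regard formal periods as functions on $G(\C)$, so that $\per$ is the value at $1$. If $\lambda$ is the character of $G$ on $\Q(-1)$, then $\LL(g)=2\pi\ii\,\lambda(g)$.

For a motive $V$, let $\PP(V)\subset\PP$ be the span of the formal periods of the Tannakian category generated by $V$. It is a finitely generated $k$-algebra. We set
\[
\pp(V):=\ker(\per:\PP(V)\to\C),\qquad G^V:=\ker(G_\C\to{\rm GL}(V_\C)).
\]
The period conjecture for $V$ is the statement $\pp(V)=0$.

A {\it datum} $(X,Y,f)$ consists of a smooth affine variety $X$ of pure dimension $n$, a possibly empty simple normal crossing divisor $Y\subset X$ and a morphism $f=(f_1,\dots,f_m):X\to(\Gm)^m$. Let $(\widetilde X,\widetilde Y)$ be the pull-back of $(X(\C),Y(\C))$ by $\exp:\C^m\to(\C^*)^m$. For $\gamma\in\Homo_n(\widetilde X,\widetilde Y;\Q)$ and $\omega\in\Omega^n(X)[s]$, formula (\ref{eqn:I}) defines an entire function $I(\gamma,\omega)$ of $s=(s_1,\dots,s_m)$.

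Let $a\in\Z_{\geq0}^m$, and let $i_1,\dots,i_d$ be a list in which $i$ appears $a_i$ times. We set $X_a:=X\times(\Gm\times\A^1)^d$, with coordinates $(u_\kappa,v_\kappa)$ on the $\kappa$-th factor. Let $Y_a$ be the union of $Y\times(\Gm\times\A^1)^d$ and the subvarieties
\[
\{(u_\kappa,v_\kappa)=(1,0)\},\qquad\{(u_\kappa,v_\kappa)=(f_{i_\kappa},1)\}\qquad(\kappa=1,\dots,d).
\]
Let $\gamma_a$ be the image of $\gamma\times[0,1]^d$ under $u_\kappa=\exp(v_\kappa\log f_{i_\kappa})$. For $\omega\in\Omega^n(X)$, the form $\omega_a:=\omega\wedge d\log u_1\wedge\cdots\wedge d\log u_d$ is closed and restricts to zero on $Y_a$. Its integral over $\gamma_a$ is $\int_\gamma\omega\prod_i(\log f_i)^{a_i}$. We define
\begin{equation}\label{eqn:Im}
I^\mm(\gamma,\omega):=\sum_a\,[X_a,Y_a,\gamma_a,\omega_a]\,\frac{s^a}{a!}\in\PP[[s]]
\end{equation}
and extend the definition $k[s]$-linearly in $\omega$. Then $\per I^\mm$ is the Taylor series of $I$.

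When $m=1$ we write $\ve$ for $s_1$. With $j:X\setminus Y\hookrightarrow X$, we set
\begin{equation}\label{eqn:K}
K(X,Y,f):={}^p\!\Homo^0(Rf_*j_!\Q[n]),\qquad\Phi(X,Y,f):=\bigoplus_{c\in k^*}\phi_c\,K(X,Y,f).
\end{equation}
Here $\phi_c$ is the space of vanishing cycles at $c$ of a perverse sheaf on $\Gm$. The sum is finite and carries the structure of a motive, which we recall in \S\ref{sec:3}. We call it the {\it vanishing motive} of the datum.

\begin{thm}\label{thm:1}
Let $m=1$. Let $I_\nu=I(\gamma_\nu,\omega_\nu)$ $(\nu=1,\dots,r)$ be integrals attached to arbitrary data $(X_\nu,Y_\nu,f_\nu)$, and set $V:=\Q(1)\oplus\bigoplus_\nu\Phi(X_\nu,Y_\nu,f_\nu)$. Suppose that $b_\nu\in\PP(V)$ satisfy
\[
\sum_\nu\per(b_\nu)\,I_\nu(\ve)=0\quad\text{for all }\ve\in\C.
\]
Then every coefficient of $\sum_\nu b_\nu I_\nu^\mm$ belongs to the ideal $\pp(V)\PP$. In particular, $\sum_\nu b_\nu I^\mm_\nu=0$ if the period conjecture holds for $V$.
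\end{thm}

\begin{rem}
\leavevmode
\begin{enumerate}
\item A polynomial relation is a linear relation on products of the data (Lemma \ref{lem:Log}).
\item The ideal cannot be removed in general without proving the full period conjecture. Indeed, for $f=1$ the integrals are ordinary periods and $\Phi(X,Y,f)=\Homo^n(X,Y)$.
\end{enumerate}
\end{rem}

\subsection{Period theorem}\label{sec:2.2}
Let $m=1$. Suppose that there are a smooth projective variety $\overline X$ and divisors $D,\overline Y,Z$ without common components, whose union has simple normal crossings, such that $W:=\overline X\setminus D$ is affine, $X=W\setminus Z$ and $Y=\overline Y\cap X$. A {\it stratum} is an intersection of components of $\overline Y\cup Z$, including $\overline X$ itself. We say that the datum is of {\it Morse type} if these can be chosen so that the following conditions hold.

\medskip
\noindent\underline{(M1):} the support of the divisor of $f$ is exactly $D$.

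\smallskip
\noindent\underline{(M2):} for each stratum $S$, the critical points of $f|_{S\cap W}$ are non-degenerate and lie in no smaller stratum.

\medskip
\noindent
A point of a zero-dimensional stratum counts as a non-degenerate critical point. When $Y=Z=\varnothing$, condition (M1) amounts to the conditions $(*)$ and (generic) of \cite[\S2.2]{MH}.

For general $m$, we call $(X,Y,f)$ of Morse type if $(X,Y,f^\alpha)$ is so for all $\alpha\in\Z^m$ outside a proper Zariski closed subset of $\C^m$. Here $f^\alpha=\prod_if_i^{\alpha_i}$.

\begin{thm}\label{thm:2}
Let $I_1,\dots,I_r$ be integrals attached to data of Morse type, with the same exponents $s=(s_1,\dots,s_m)$.
\begin{enumerate}
\item If $F\in k[s,w^{\pm1},y_1,\dots,y_r]$ and $F(s,2\pi\ii,I_1,\dots,I_r)=0$ for all $s$, then
\[
F(s,\LL,I_1^\mm,\dots,I_r^\mm)=0\quad\text{in }\PP[[s]].
\]
\item Every polynomial relation among $s,I_1,\dots,I_r$ with complex coefficients is a $\C$-linear combination of relations with coefficients in $k[\pi]$.
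\end{enumerate}
\end{thm}

\begin{rem}
\leavevmode
\begin{enumerate}
\item Taking for $X$ a point, we see that $e^{2\pi\ii s_i}$ and $c^{s_i}$ $(c\in k^*)$ are integrals of Morse type. An integral over a chamber with boundary on $D$ is an integral over a compact twisted cycle divided by a polynomial in the $e^{2\pi\ii s_i}$ (\cite[\S3.2]{AK}). Relations among such integrals are therefore covered after clearing denominators.
\item Non-degeneracy is needed in (2). The phase function of $B(\ve,\frac13)=3\int_0^1(1-u^3)^{\ve-1}du$ has a degenerate critical point, and
\[
\ve\,B(\ve,\tfrac13)B(\ve+\tfrac13,\tfrac13)B(\ve+\tfrac23,\tfrac13)=\Gamma(\tfrac13)^3.
\]
The right-hand side is not in $k(\pi)$ by Chudnovsky's theorem.
\end{enumerate}
\end{rem}

\begin{example}\label{exa:1}
Let $X$ be a smooth closed subvariety of $(\Gm)^m$, let $Y=\varnothing$ and let $f$ be the inclusion. This datum is of Morse type (\cite{Huh}). Indeed, since $X$ is closed in the torus, some $f_i$ has non-zero order along each boundary component of a normal crossing compactification. This gives (M1) for generic $\alpha$. The pairs $(x,\alpha)$ such that $\sum_i\alpha_i\,d\log f_i$ vanishes at $x$ form a vector bundle over $X$ of total dimension $m$. Generic smoothness of its projection to $\C^m$ gives (M2).

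We may replace the exponents by $\ell_i(s)+c_i$, where the $\ell_i$ are linearly independent integral linear forms in a larger set of variables and $c_i\in\Q$. The constants $c_i$ are absorbed in $\omega$ after pulling $X$ back by an isogeny of the torus. Thus Theorem \ref{thm:2} applies to the Euler integrals of Gau\ss, Appell--Lauricella and GKZ type and to stringy integrals, at arbitrary algebraic values of the coefficients.
\end{example}

\begin{example}
Up to a gamma factor, a one-loop Feynman integral with $e$ edges in dimension $2d-2\ve$ is the integral of $Q^{d-e-\ve}$ over the simplex $\{x_i\geq0,\ \sum_ix_i=1\}$. Here $Q$ is a quadratic form, which we assume has no zero on the simplex. Take $\overline X=\mathbb{P}^{e-1}$, $f=(\sum_ix_i)^2/Q$ and $\overline Y=\{x_1\cdots x_e=0\}$. A general $Q$ has exactly one critical point on the affine span of each face, and (M1) and (M2) hold. So Theorem \ref{thm:2} applies with the single exponent $\ve$.
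\end{example}

\begin{example}
Let $\beta$ run over the $120$ positive roots of $E_8$, with $(\beta,\beta)=2$, and let $d_1,\dots,d_8$ be the degrees of the Weyl group. The Macdonald--Mehta formula, proved by Opdam \cite{Opdam} by means of shift operators, reads in polar coordinates
\begin{equation}\label{eqn:E8}
\int_{S^7}\prod_\beta|(\beta,x)|^{2\ve}\,d{\rm vol}=\frac{2^{1-120\ve}\pi^4}{\Gamma(4+120\ve)}\prod_{i=1}^8\frac{\Gamma(1+d_i\ve)}{\Gamma(1+\ve)}.
\end{equation}
Since $\sum_id_i=128$, the gamma factors combine into a rational function times a ratio of products of beta integrals $B(a\ve,b\ve)$ with $a,b\in\Z_{>0}$. These are of Morse type.

The left-hand side is of Morse type as well. Let $X$ be the complement of the mirrors in the quadric $(x,x)=1$, and let $f=\prod_\beta(\beta,x)^2$. Blowing up the intersections of mirrors in the projective quadric gives (M1). A critical point satisfies $\sum_\beta\beta/(\beta,x)=120x$. Pairing with ${\rm Im}\,x$ and taking imaginary parts shows that ${\rm Im}\,x=0$. At a real critical point the Hessian of $\log f$ on $S^7$ is negative definite, so (M2) holds. Hence, once denominators are cleared, every Taylor coefficient of (\ref{eqn:E8}) follows from the rules of Kontsevich and Zagier.
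\end{example}

\subsection{The coaction is intrinsic}\label{sec:2.3}
Let $G_{\rm dR}$ be the motivic Galois group for the de Rham realization. Its action on $\Spec\PP$ is the Galois coaction $\Delta:\PP\to\PP\otimes_k\mathcal{O}(G_{\rm dR})$. Let $\mathcal{H}$ be the algebra of entire functions generated over $k[s,\pi^{\pm1}]$ by all integrals of Morse type. Let $\mathcal{H}^\mm\subset\PP[[s]]$ be the algebra generated over $k[s,\LL^{\pm1}]$ by their motivic expansions.

\begin{cor}\label{cor:coaction}
The period map $\mathcal{H}^\mm\to\mathcal{H}$ is an isomorphism. Consequently, $I\mapsto\Delta I^\mm$ extends to a ring homomorphism
\[
\mathcal{H}\to\big(\PP\otimes_k\mathcal{O}(G_{\rm dR})\big)[[s]].
\]
In particular, $\Delta I^\mm$ depends only on the function $I$, and not on its representation as an integral of Morse type.
\end{cor}

\begin{proof}
The map is surjective by definition and injective by Theorem \ref{thm:2} (1). We compose its inverse with $\Delta$.
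\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}
We use the following results of Ivorra--Morel \cite{IM}, Terenzi \cite{Ter} and Tubach \cite{Tub}. Every quasi-projective variety $S$ has an abelian category $\mathcal{M}(S)$ of perverse Nori motives, with a faithful exact functor to perverse sheaves of $\Q$-vector spaces on $S(\C)$. The category $\mathcal{M}(\Spec k)$ is the category of motives. The categories $D^b\mathcal{M}(S)$ have the six operations. These commute with the Betti realization and compute the usual motives of pairs.

We call the objects of these categories {\it motivic} and denote their Betti realizations by the same letters. A subscript $\C$ means extension of coefficients. From now on all functors are derived.

\begin{lem}\label{lem:equiv}
Let $K,K'$ be motivic perverse sheaves on $S$, or motivic local systems on a smooth $S$. Then $G(\C)$ acts on $\Hom(K_\C,K'_\C)$, and the action has the following property. Let $F$ be a functor to motives of the form $\Homo^i\circ F'$, where $F'$ is composed of inverse images, direct images and functors $C\otimes-$, $\sHom(C,-)$ with $C$ motivic. Then
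\begin{equation}\label{eqn:equiv}
F(g\cdot u)=g\circ F(u)\circ g^{-1}\qquad(g\in G(\C),\ u\in\Hom(K_\C,K'_\C)).
\end{equation}
\end{lem}

\begin{proof}
Let $a:S\to\Spec k$ be the structure morphism. The complex $a_*\sHom(K,K')$ has no negative cohomology. Its $\Homo^0$ is a motive $H$ with $H_\C=\Hom(K_\C,K'_\C)$, which defines the action. By adjunction, evaluation $a^*H\otimes K\to K'$ is a motivic morphism. Since $H$ is dualizable, each of the listed operations commutes with tensoring by $H$. We obtain a morphism of motives $H\otimes F(K)\to F(K')$ whose realization is $u\otimes v\mapsto F(u)v$. Its equivariance is (\ref{eqn:equiv}).
\end{proof}

Let $t$ be the coordinate of $\Gm$ and set $\xi:=2\pi\ii\,\ve$. Let $\Log_N$ be the local system $t^{-\ve}\,\Q[\xi]/(\xi^{N+1})$. Its complexification is the sheaf of flat sections of $d+\ve\,d\log t$ modulo $\ve^{N+1}$. For a datum with $m=1$ we set
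\[
\widehat H:=\varprojlim_N\Homo^n(X,Y;f^*\Log_N)_\C .
\]
A form $\omega$ has a class $[\omega]\in\widehat H$. A cycle $\gamma$ defines a $\C[[\ve]]$-linear functional on $\widehat H$, which is the extension of a $\Q[[\xi]]$-linear functional on the rational structure. The value $\gamma([\omega])$ is the Taylor series of $I(\gamma,\omega)$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:Log}
The local systems $\Log_N$ are motivic and their transition maps are $G$-invariant. Moreover, the following statements hold.
\begin{enumerate}
\item The action of $g\in G(\C)$ on cohomology with coefficients in $\Log_N$ satisfies $g\circ\ve=\lambda(g)^{-1}\ve\circ g$.
\item For $m=1$, the value of $I^\mm(\gamma,\omega)$ at $g$ is obtained from the series $\gamma(g[\omega])$ by replacing $\ve$ with $\lambda(g)\ve$.
\item For $\alpha\in\Z^m$, the substitution $s=\ve\alpha$ sends a motivic expansion for $(X,Y,f)$ to the corresponding one for $(X,Y,f^\alpha)$.
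\item For $m=1$, the product $I^\mm(\gamma,\omega)I^\mm(\gamma',\omega')$ is the motivic expansion $I^\mm(\gamma\times\gamma',\omega\wedge\omega')$ for the datum $(X\times X',\,Y\times X'\cup X\times Y',\,ff')$.
\end{enumerate}
\end{lem}

We need two exact functors on perverse sheaves on $\Gm$. The first is the formal Mellin transform
\[
\Mel(C):=\Big(\varprojlim_N\Homo^0(\Gm,C\otimes\Log_N)\Big)[\xi^{-1}].
\]
It is defined for constructible complexes $C$ with rational or complex coefficients. The cohomology of $C$ twisted by the universal rank one local system is computed by a perfect complex over $\Q[q^{\pm1}]$ or $\C[q^{\pm1}]$, and $\Mel(C)$ is the $\Homo^0$ of its base change along $q=e^\xi$. So $\dim\Mel(C)=\dim\Homo^0(\Gm,C\otimes L_q)$ for the rank one local system $L_q$ with generic monodromy $q$.

If $C$ is perverse, then $\Homo^1(\Gm,C\otimes L_q)=0$ by Artin's vanishing theorem. For generic $q$ we also have $\Homo^{-1}(\Gm,C\otimes L_q)=0$. Hence $\Mel$ is exact on perverse sheaves, and $\Mel(C)=\Mel({}^p\!\Homo^0C)$ for every complex. For perverse $C$ we obtain
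\begin{equation}\label{eqn:dim}
\dim\Mel(C)=\chi(\Gm,C)=\sum_{c\in\C^*}\dim\phi_cC.
\end{equation}
If $C$ is motivic, $G(\C)$ acts on $\Mel(C_\C)$. For $K=K(X,Y,f)$, the projection formula gives an equivariant identification $\Mel(K_\C)=\widehat H[\ve^{-1}]$.

The second functor is $\phi_c$. We describe it by the six operations, following Beilinson \cite{Bei}. Let $\Kum$ be the Kummer local system, an extension of $\Q(-1)$ by $\Q$ (see the appendix), and let $[d]:\Gm\to\Gm$ be the $d$-th power map. The motivic local systems $J_N:=\Sym^N\Kum\otimes[N!]_*\Q$ form an increasing sequence containing $\Q$. With $\iota:\Gm\hookrightarrow\A^1$, let $E_N$ be the complex $[\iota_!J_N^\vee\to\Q]$ on $\A^1$, placed in degrees $0$ and $1$.

Let $z$ be a function on a variety, $C$ a complex and $p$ a point with $z(p)=0$. If the monodromy of the nearby cycles is quasi-unipotent, the inductive limit of the cohomology of the stalks $\sHom(z^*E_N,C)_p$ is the vanishing cohomology of $C$ along $z$ at $p$. Quasi-unipotence holds for all sheaves below by the monodromy theorem. In particular, for a perverse sheaf $C$ on $\Gm$ and $z=t-c$,
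\begin{equation}\label{eqn:phi}
\phi_cC=\varinjlim_N\Homo^{-1}\big(\sHom(z^*E_N,C)_c\big).
\end{equation}
If $C$ is motivic and $c\in k^*$, this finite-dimensional limit is a motive. This is the structure used in (\ref{eqn:K}). By passage to the limit, (\ref{eqn:equiv}) holds for $F=\phi_c$ and for $F=\Mel$.

We now take the data of Theorem \ref{thm:1} and set $K:=\bigoplus_\nu K(X_\nu,Y_\nu,f_\nu)$. The cycles $\gamma_\nu$ add up to a $\Q((\xi))$-linear functional $\gamma$ on $\Mel(K)$.

\begin{lem}\label{lem:sub}
Suppose that $\beta_\nu\in\C$ and $\sum_\nu\beta_\nu I_\nu=0$ identically. Then there is a perverse subsheaf $A\subset K$ with rational coefficients such that $\gamma$ vanishes on $\Mel(A)$ and $\Mel(A_\C)$ contains $(\beta_\nu[\omega_\nu])_\nu$.
\end{lem}

\begin{proof}
For a datum $(X,Y,f)$, let $\Omega^{n-1}(X,Y)$ be the space of forms whose pull-back to each component of $Y$ is zero. We set
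\[
M(X,Y,f):=\Omega^n(X)_\C[\ve]\big/(d+\ve\,d\log f\wedge)\,\Omega^{n-1}(X,Y)_\C[\ve].
\]
The rules $t\cdot\eta(\ve)=f\eta(\ve+1)$ and $t\partial_t=-\ve$ make it a $\mathcal{D}$-module on $\Gm$. It is the Gau\ss--Manin system of $f$ on the pair $(X,Y)$. By the Riemann--Hilbert correspondence (\cite[Chapter 7]{HTT}), it is regular holonomic and its de Rham complex is $K(X,Y,f)_\C$.

For any regular holonomic module $M$ on $\Gm$, with $\ve=-t\partial_t$, the comparison of algebraic and analytic de Rham cohomology gives natural isomorphisms
\[
M/\ve^{N+1}M\simeq\Homo^0(\Gm,\DR(M)\otimes\Log_N).
\]
We obtain a natural map $M\to\Mel(\DR(M))$, whose image spans the target by Nakayama's lemma. For $M(X,Y,f)$ it is the map $\eta\mapsto[\eta]$.

Let $M'$ be the set of $(\eta_\nu)\in\bigoplus_\nu M(X_\nu,Y_\nu,f_\nu)$ such that the entire function $\sum_\nu I(\gamma_\nu,\eta_\nu)$ is zero. It is well defined by Stokes' formula, and it contains $(\beta_\nu\omega_\nu)$. It is a $\mathcal{D}$-submodule because
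\[
I(\gamma_\nu,t^{\pm1}\eta_\nu)(\ve)=I(\gamma_\nu,\eta_\nu)(\ve\pm1).
\]
Thus $\DR(M')$ is a perverse subsheaf of $K_\C$. The space $\Mel(\DR(M'))$ is spanned by the image of $M'$. So it contains $(\beta_\nu[\omega_\nu])_\nu$ and is annihilated by $\gamma$.

Consider the sum of all perverse subsheaves $B\subset K_\C$ such that $\gamma$ vanishes on $\Mel(B)$. It has the same property because $\Mel$ is exact. Since $\gamma$ is rational, the sum is stable under the action of ${\rm Aut}(\C)$ on coefficients. It therefore has the form $A_\C$ with $A\subset K$.
\end{proof}

The subsheaf $A$ need not be motivic. The following lemma is the main point of the proof.

\begin{lem}\label{lem:stable}
For any perverse subsheaf $A\subset K$ with rational coefficients, $\Mel(A_\C)$ is stable under $G^V(\C)$.
\end{lem}

\begin{proof}
We first remove the punctual quotients of $A$. Choose a prime $\ell$ such that no primitive $\ell$-th root of unity is an eigenvalue of the monodromy of $K$ around $t=0$. The motivic perverse sheaf $L:=([\ell]_*\Q/\Q)[1]$ has a simple Betti realization, which is not a constituent of $K$. Let $B$ be a subquotient of $K$. Then $\Hom(L,B)=0$, and $\Ext^i(L,B)=0$ for $i\geq2$ by Artin's theorem. Hence $E(B):=\Ext^1(L,B)$ is exact in $B$, and its dimension is $(\ell-1)\chi(\Gm,B)$. The universal extension
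\[
0\to B\to B'\to E(B)\otimes L\to0
\]
is functorial in $B$, so $A'\subset K'$.

The object $K'$ and the inclusion $K\subset K'$ are motivic. Indeed, the motivic complex of global sections of $\sHom(L,K)$ is $E(K)[-1]$, and adjunction gives the extension class $E(K)\otimes L\to K[1]$. Since $L$ has no vanishing cycles, passing from $A\subset K$ to $A'\subset K'$ changes neither $\Mel$ nor $\phi_c$.

We claim that $A'$ has no non-zero quotient with finite support. Let $A'\to B$ be such a quotient. Its restriction to $A$ is surjective, because $E(A)\otimes L$ has no such quotient. So $E(A)\to E(B)$ is surjective, and $E(B)\neq0$. On the other hand, $A\to B$ extends to $A'$. The push-out of the universal extension therefore splits, which means that $E(A)\to E(B)$ is zero. This contradiction proves the claim.

Next, we present $A'$ as the image of a motivic object. Let $\iota_S:S\hookrightarrow\Gm$ be a dense open subset on which $\mathcal{V}:=K'[-1]|_S$ is a local system. Let $\mathcal{W}:=A'[-1]|_S$ and let $\rho$ be its rank. If $\rho=0$, then $A'=0$ by the claim, so we assume $\rho>0$. After shrinking $S$, the local system $K[-1]|_S$ is a sum of higher direct images of sheaves defined over $\Z$, and thus its monodromy preserves a lattice. The same is true for $L$. Hence all monodromy eigenvalues of $\mathcal{V}$ are algebraic units. The determinant of a monodromy operator on $\mathcal{W}$ is then a rational unit, that is, $\pm1$. For a local basis $w_1,\dots,w_\rho$ of $\mathcal{W}$, the tensor $(w_1\wedge\cdots\wedge w_\rho)^{\otimes2}$ is therefore a global section of $\mathcal{V}^{\otimes2\rho}$. Contraction with it is a morphism $(\mathcal{V}^\vee)^{\otimes(2\rho-1)}\to\mathcal{V}$ with image $\mathcal{W}$. By adjunction we get a morphism of perverse sheaves
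\[
u:R:=\iota_{S!}(\mathcal{V}^\vee)^{\otimes(2\rho-1)}[1]\to K'.
\]
It factors through $A'$ with a cokernel of finite support, so its image is $A'$ by the claim. The objects $R$ and $K'$ are motivic, although $u$ need not be.

Let $g\in G^V(\C)$ and let $A^g\subset K'_\C$ be the image of $g\cdot u$. By (\ref{eqn:equiv}) and exactness,
\[
\Mel(A^g)=g\,\Mel(A'_\C),\qquad\phi_cA^g=g\,\phi_cA'_\C=\phi_cA'_\C\quad(c\in k^*).
\]
The last equality holds because $\phi_cK'=\phi_cK$ is a summand of $V$. For $c\notin k$ we have $\phi_cK'=0$. Thus $(A^g+A'_\C)/A'_\C$ has no vanishing cycles, and $\Mel$ annihilates it by (\ref{eqn:dim}). We conclude that $g\,\Mel(A'_\C)\subset\Mel(A'_\C)$.
\end{proof}

\begin{prop}\label{prop:main}
If $\beta_\nu\in\C$ and $\sum_\nu\beta_\nu I_\nu=0$ identically, then all coefficients of $\sum_\nu\beta_\nu I^\mm_\nu$ restrict to zero in $\mathcal{O}(G^V)$.
\end{prop}

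\begin{proof}
Let $g\in G^V(\C)$, so that $\lambda(g)=1$. By Lemma \ref{lem:Log} (2), the value of the series at $g$ is $\gamma(gv)$ with $v=(\beta_\nu[\omega_\nu])_\nu$. Take $A$ as in Lemma \ref{lem:sub}. By Lemma \ref{lem:stable}, $gv$ lies in $\Mel(A_\C)$, on which $\gamma$ vanishes. An affine group scheme over $\C$ is reduced and its complex points are dense, so the proposition follows.
\end{proof}

We can now prove Theorem \ref{thm:1}. Under (\ref{eqn:Nori}), the inclusion $\PP(V)\subset\PP$ corresponds to the faithfully flat quotient map $G_\C\to G_\C/G^V$. So $\PP$ is flat over $\PP(V)$. Tensoring with the injection $\per:\PP(V)/\pp(V)\hookrightarrow\C$ gives
\begin{equation}\label{eqn:inj}
\PP/\pp(V)\PP\hookrightarrow\PP\otimes_{\PP(V),\per}\C=\mathcal{O}(G^V).
\end{equation}
On $G^V$, the function $b_\nu$ is the constant $\per(b_\nu)$. By Proposition \ref{prop:main}, each coefficient of $\sum_\nu b_\nu I^\mm_\nu$ has image zero in $\mathcal{O}(G^V)$. By (\ref{eqn:inj}), it belongs to $\pp(V)\PP$.\qed

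\section{Proof of Theorem \ref{thm:2}}\label{sec:4}
We use the notation of \S\ref{sec:2.2}. The following statement is the motivic form of the stationary phase method that we need.

\begin{prop}\label{prop:Morse}
If $m=1$ and $(X,Y,f)$ is of Morse type, then $\Phi(X,Y,f)$ is a direct sum of Tate motives $\Q(i)$, one for each critical point of $f$ on a stratum.
\end{prop}

\begin{proof}
Let $\mathcal{F}$ be the direct image of $j_!\Q[n]$ under $X\hookrightarrow W$. It is a motivic perverse sheaf. Locally it is an external product of shifted sheaves on discs, each of which is the constant sheaf or the $!$- or $*$-extension of the constant sheaf from the punctured disc. By (M1), $f$ is invertible on $W$, and $K:=K(X,Y,f)={}^p\!\Homo^0f_*\mathcal{F}$. Let $\Sigma\subset W$ be the set of all critical points of $f$ on strata.

We first show that
\begin{equation}\label{eqn:count}
\dim\Phi(X,Y,f)=|\Sigma|.
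\end{equation}
By (M1), for generic $q$ the local system $f^*L_q$ has non-trivial monodromy around each component of $D$. Hence the cohomology of $\mathcal{F}\otimes f^*L_q$ on $W$ agrees with its cohomology with compact support. Since $W$ is affine, it is concentrated in degree $0$. By (\ref{eqn:dim}) and inclusion--exclusion,
\[
\dim\Phi(X,Y,f)=\chi(W,\mathcal{F})=(-1)^n\chi(X\setminus Y)=\sum_S(-1)^{\dim S}\chi(S\cap W),
\]
where $S$ runs over the strata. The section $d\log f$ of $\Omega^1_S(\log(D\cap S))$ has non-zero residues, so it has no zero on $D$. Its other zeros are simple by (M2). By the logarithmic Gau\ss--Bonnet theorem, their number is $(-1)^{\dim S}\chi(S\cap W)$. By (M2) again, no point is counted for two strata. This proves (\ref{eqn:count}).

For $p\in\Sigma$ set $c=f(p)$, $z=f-c$ and
\[
\phi_p:=\varinjlim_N\Homo^{-1}\big(\sHom(z^*E_N,\mathcal{F})_p\big).
\]
We show that this motive is a Tate motive of rank one. Let $x_1,\dots,x_a$ be local equations of the components of $\overline Y\cup Z$ through $p$. By the Morse lemma on the stratum $x_1=\cdots=x_a=0$, there are coordinates $(x,y)$ on an \'etale neighborhood of $p$ such that $z=\sum_ix_ih_i+\sum_ly_l^2$. The $h_i$ are units, since otherwise $p$ would be critical on a larger stratum. Replacing $x_i$ by $x_ih_i$, we may compute $\phi_p$ at the origin of $\A^n$ with
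\[
z=x_1+\cdots+x_a+y_1^2+\cdots+y_{n-a}^2.
\]
By the Thom--Sebastiani theorem, $\phi_p$ has rank one.

This model is homogeneous for the weights $2$ on $x_i$ and $1$ on $y_l$. Therefore restriction from the global sections of $\sHom(z^*E_N,\mathcal{F})$ to the stalk at the origin is an isomorphism. The complex of global sections is the cone of a morphism
\[
R\Gamma(\A^n,\mathcal{F})\to R\Gamma(\{z\neq0\},\mathcal{F}\otimes z^*J_N).
\]
For $N\geq2$, the target is the cohomology of the covering $\{z=w^{N!},\ w\neq0\}\simeq\Gm\times\{z=1\}$ with coefficients in $[N!]^*\Sym^N\Kum\boxtimes\mathcal{F}$. The first factor of the coefficients is an iterated extension of constant Tate sheaves. The complex $\mathcal{F}$ is an iterated extension of shifts and Tate twists of constant sheaves on strata. Each stratum is an affine space, and it meets $\{z=1\}$ in an affine space, a smooth affine quadric or the empty set. As $k$ is algebraically closed, all the cohomology motives which occur are iterated extensions of Tate motives. The motive $\phi_p$ is a subquotient of one of them and has rank one, so it is a Tate motive.

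Finally, (\ref{eqn:phi}) and restriction to stalks give morphisms of motives
\begin{equation}\label{eqn:res}
\phi_cK\to\bigoplus_{p\in\Sigma,\ f(p)=c}\phi_p .
\end{equation}
We check on Betti realizations that they are surjective. Extend $f$ to a proper morphism $f':W'\to\Gm$, where $W$ is open in $W'$, and let $\mathcal{F}'$ be the direct image of $\mathcal{F}$ on $W'$. By proper base change, $\phi_cK$ is the cohomology in degree $-1$ of the vanishing cycle complex of $\mathcal{F}'$ on $f'^{-1}(c)$. On $W$, this complex is supported in $\Sigma$. So each $p$ is an isolated point of its support, and $\bigoplus_p\phi_p$ is a direct summand of its cohomology. Thus (\ref{eqn:res}) is surjective. By (\ref{eqn:count}), it is an isomorphism for every $c$.
\end{proof}

Let us prove Theorem \ref{thm:2}. We set $G_0:=\ker(\lambda:G_\C\to\Gm)$. Let $F\in\C[s,y_1,\dots,y_r]$ satisfy $F(s,I_1,\dots,I_r)=0$. We claim that
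\begin{equation}\label{eqn:claim}
F(s,I_1^\mm,\dots,I_r^\mm)=0\quad\text{in }\mathcal{O}(G_0)[[s]].
\end{equation}
Each homogeneous part of this series is a polynomial in $s$. So it suffices to prove (\ref{eqn:claim}) after substituting $s=\ve\alpha$, for $\alpha$ in a Zariski dense subset of $\Z^m$. By Lemma \ref{lem:Log} (3), we may assume $m=1$.

A product of data of Morse type is of Morse type. Indeed, the divisor of $ff'$ has support $D\times\overline{X'}\cup\overline X\times D'$. The critical points of $\log f+\log f'$ on a product of strata are the pairs of critical points, and the Hessian is block diagonal. By Lemma \ref{lem:Log} (4), both $F(\ve,I_1,\dots,I_r)$ and its motivic counterpart are therefore linear combinations of integrals of Morse type, with the same coefficients. The constant monomial corresponds to a point with $\log f=0$. By Proposition \ref{prop:Morse}, the motive $V$ attached to these integrals satisfies $G^V=G_0$. Now (\ref{eqn:claim}) follows from Proposition \ref{prop:main}.

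We have $\PP(\Q(1))=k[\LL^{\pm1}]$, and $\pp(\Q(1))=0$ because $\pi$ is transcendental. By (\ref{eqn:inj}), the restriction $\PP\to\mathcal{O}(G_0)$ is injective. It sends $\LL$ to $2\pi\ii$, so (\ref{eqn:claim}) proves (1).

For (2), set $\mathcal{A}:=\PP\otimes_{k[\LL^{\pm1}]}k(\pi)$, so that $\mathcal{O}(G_0)=\mathcal{A}\otimes_{k(\pi)}\C$. Write $F=\sum_\mu c_\mu F_\mu$, where the $c_\mu\in\C$ are linearly independent over $k(\pi)$ and the $F_\mu$ have coefficients in $k[\pi]$. By (\ref{eqn:claim}), each $F_\mu(s,I_1^\mm,\dots,I_r^\mm)$ is zero in $\mathcal{A}[[s]]$. Evaluation at $g=1$ gives $F_\mu(s,I_1,\dots,I_r)=0$.\qed

\section*{Appendix: the logarithmic sheaf}
In this appendix we prove Lemma \ref{lem:Log}. The construction is the usual one of the logarithmic sheaf.

Let $\Kum$ be the motivic local system on $\Gm$ given by the relative cohomology
\[
\Kum_t=\Homo^1\big(\Gm\times\A^1,\{(1,0),(t,1)\}\big).
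\]
The other cohomology groups of this pair vanish. It is an extension of $\Q(-1)$ by $\Q$, with de Rham basis $e_0=dv$, $e_1=d\log u$. The periods of $e_0,e_1$ along the path $u=\exp(v\log t)$ are $1,\log t$. Hence $\nabla e_0=0$ and $\nabla e_1=d\log t\otimes e_0$, and the rational structure is spanned by $e_0$ and $(e_1-e_0\log t)/2\pi\ii$. It follows that
\[
\ve^i\mapsto\frac{e_0^i\,e_1^{N-i}}{(N-i)!}\qquad(0\leq i\leq N)
\]
identifies $\Log_N$ with $(\Sym^N\Kum)(N)$. In particular $\Log_N$ is motivic.

At $t=1$, projection to $\Gm$ splits $\Kum_1$ into the lines $\Q$ and $\Q(-1)$ spanned by $e_0$ and $e_1$. So $g$ acts on the fiber $\C[\ve]/(\ve^{N+1})$ of $\Log_N$ at $1$ by the ring automorphism $\ve\mapsto\lambda(g)^{-1}\ve$. A morphism of local systems on a torus is determined by its fiber at $1$, and by Lemma \ref{lem:equiv} the action of $g$ on the morphism can be read off there. Thus the transition maps are invariant, and $g$ multiplies the endomorphism $\ve$ by $\lambda(g)^{-1}$. Another application of Lemma \ref{lem:equiv} gives (1).

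We prove (2) for arbitrary $m$. Integration along the fibers of $X_a\to X$ identifies the motive $\Homo^{n+d}(X_a,Y_a)$ with $\Homo^n(X,Y;\bigotimes_\kappa f_{i_\kappa}^*\Kum)$. It sends $\omega_a$ to $\omega\otimes e_1^{\otimes d}$. The functional $\gamma_a$ factors through the quotient
\[
\Homo^n\Big(X,Y;\bigotimes_if_i^*\Sym^{a_i}\Kum\Big)=\Homo^n\Big(X,Y;\bigotimes_if_i^*\Log_{a_i}\Big)(-d).
\]
In this quotient, $\omega_a/a!$ becomes $[\omega]$. The path above sends $e_0^ie_1^{N-i}/(N-i)!$ to $(\log t)^{N-i}/(N-i)!$, which is the coefficient of $\ve^N$ in $t^\ve\ve^i$. So $\gamma_a$ becomes $\gamma$ followed by taking the coefficient of $s^a$. The twist $(-d)$ multiplies the action of $g$ by $\lambda(g)^d$. By (\ref{eqn:Nori}) and (\ref{eqn:Im}), the value of $I^\mm(\gamma,\omega)$ at $g$ is the series $\gamma(g[\omega])$ evaluated at $\lambda(g)s$. By (1), this formula is compatible with the $k[s]$-linear extension in $\omega$.

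The substitution $s=\ve\alpha$ defines a morphism of local systems $\Log_N^{\boxtimes m}\to(t^\alpha)^*\Log_N$ on $(\Gm)^m$. Its fiber at $1$ is equivariant, so it induces equivariant maps on cohomology. These maps are compatible with $[\omega]$ and with $\gamma$. Hence (3) follows from the formula just proved.

Finally, consider $X\times X'$ with the two functions $(f,f')$. By the definition of the product in $\PP$, its motivic expansion is $I^\mm(\gamma,\omega)(s_1)\,I^\mm(\gamma',\omega')(s_2)$. Applying (3) with $\alpha=(1,1)$ gives (4).\qed

\end{document}
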